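\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem-intr}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{definition}{Definition}[subsection]
\newcommand{\capa}{\operatorname{cap}_p}

\begin{document}

\title[The singular behavior of $p$-superharmonic functions]
{On the singular behavior of $p$-superharmonic functions via a Caccioppoli inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Liu, Ma, Qing, and Zhong \cite{LMQZ} that a nonnegative
$p$-superharmonic function, divided by the fundamental solution, converges at the pole outside a $p$-thin set
to a limit determined by the point charge. The proof covers all $p\in(1,n]$ at once. It rests on one
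Caccioppoli inequality for the quotient and on the Sobolev-Poincar\'e inequality. It needs no Wolff potential
estimates, no compactness theorem for solutions, and no classification of singular $p$-harmonic functions.
As an application, we recover the asymptotics of the Wolff potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intr}

In this paper we revisit the question of how a $p$-superharmonic function compares, near a point $x_0$, with
the fundamental solution
$$
G_p(x,x_0)=\begin{cases} |x-x_0|^{-\frac{n-p}{p-1}} & \text{if } p\in(1,n),\\
-\log|x-x_0| & \text{if } p=n.\end{cases}
$$
For $p=2$ it is classical that the quotient of the two has a limit outside a thin set
(cf. \cite{AH73}, \cite[Chapter 1.XI]{Do84}, \cite[Chapter 2]{Mi96}). Functions that are $p$-harmonic in a
punctured ball were treated by Kichenassamy and V\'eron \cite{KV}, and $n$-superharmonic functions by Ma and
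Qing \cite{MQ21}. The general answer, together with the right notion of thinness
(cf. Definition \ref{Def:thin}), is due to Liu, Ma, Qing, and Zhong \cite{LMQZ}.

\subsection{On the theorem and its earlier proof}
Our purpose is to give a simpler proof of the main theorem of \cite{LMQZ}.

\begin{theorem-intr}\label{Thm:main-intr} (\cite[Theorem 4]{LMQZ})
Let $p\in(1,n]$ and $x_0\in\Omega\subset\mathbb R^n$. Let $u\ge0$ be $p$-superharmonic in $\Omega$, with
$-\Delta_pu=\mu$ a nonnegative finite Radon measure. Put
$$
m=\frac{p-1}{n-p}\left(\frac{\mu(\{x_0\})}{|\mathbb S^{n-1}|}\right)^{\frac1{p-1}}\text{ if } p<n,\qquad
m=\left(\frac{\mu(\{x_0\})}{|\mathbb S^{n-1}|}\right)^{\frac1{n-1}}\text{ if } p=n.
$$
Then
$$
\lim_{x\to x_0,\ x\notin E}\frac{u(x)}{G_p(x,x_0)}=m
$$
for some set $E$ that is $p$-thin for the singular behavior at $x_0$. In addition,
$u\ge mG_p(\cdot,x_0)-c_0$ near $x_0$ for some constant $c_0$.
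\end{theorem-intr}

The proof in \cite{LMQZ}, which is the only one we know for the full range of $p$, goes as follows. The
asymptotics of the Wolff potentials are found first, from the existence theorem and the potential estimates of
Kilpel\"ainen and Mal\'y \cite{KM92,KM94}. They allow one to cut $u$ off by a multiple of $G_p$ and to rescale.
Limits of the rescalings are extracted by a compactness theorem \cite{Vn17}, classified by \cite{KV}, and shown
to coincide. The potential estimates are then applied again to get pointwise convergence, and a separate lemma
shows that cutting off did not change the point charge. For $p=n$ the reader is mostly referred to earlier work
such as \cite{MQ21}.

\subsection{On the quotient and its energy}
We use none of these tools. Let $g$ be $G_p(\cdot,x_0)$ minus its value on the boundary of a small ball
centered at $x_0$, assume $u\ge1$, and set $v=u/g$. We \emph{define} $m=\inf v$, so that the lower bound in
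Theorem \ref{Thm:main-intr} is automatic. One choice of test functions gives, for every $a>0$,
\begin{equation}\label{Equ:key-intr}
\int_{\{v<a\}}g^{p-1}|\nabla v|^p\min\Big\{\frac{g|\nabla v|}{|\nabla g|},1\Big\}\,dx
\le C_a\liminf_{k\to\infty}P_k(v<a)^{\frac1p},
\end{equation}
where $P_k$ is the probability measure on $\{k<g<2k\}$ proportional to $|\nabla g|^pdx$. We read
\eqref{Equ:key-intr} in both directions. The left side is finite, so $\min\{v,a\}$ is nearly constant on small
shells. The right side is positive for every $a>m$, so that constant tends to $m$. Moreover $g^{p-1}$ is, up to
constants, the weight in the definition of $p$-thinness, both for $p<n$ and for $p=n$. Thus the left side of
\eqref{Equ:key-intr} also controls the series that defines thinness. Finally $m$ is found by computing a flux.

Several of the ideas are borrowed. That the fine limit of $u/g$ is its infimum is well known when $p=2$
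(cf. \cite[Chapter 1.XI]{Do84}). Testing two $p$-Laplace equations with functions of the quotient of their
solutions goes back to Anane \cite{An87} and D\'iaz and Sa\'a \cite{DS87}, and energies like the one in
\eqref{Equ:key-intr} appear in \cite{PTT08}. The closest work in method is that of Garofalo \cite{Ga26}, which
builds on his unpublished notes with Danielli. He tests with $v$ and $v^p/p$ to obtain a finite energy, and
deduces that the quotient of two singular $p$-harmonic functions on a Carnot group approaches a constant. That
argument relies on two-sided bounds and H\"older estimates for $v$, which fail for $p$-superharmonic functions.
For $p>2$, De Filippis, Kuusi, and Mingione \cite{DKM26} combine a weighted energy bound for a quotient,
cut-offs on level bands, and the Poincar\'e inequality with Wolff potential estimates, in order to compare two
solutions with the same measure. The tail estimate in our Step 4 follows the truncation argument of
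\cite[Section 4]{B95}. What we add is the truncated inequality \eqref{Equ:key-intr}, with $P_k(v<a)$ on its
right side, and the passage from it to $p$-thinness.

\subsection{Organization}
Section \ref{Sec:basics} lists the textbook facts that we use and recalls $p$-thinness. Section \ref{Sec:main}
contains the proof of Theorem \ref{Thm:main-intr}, followed by the application to the Wolff potentials.

\section{On $p$-superharmonic functions and $p$-thin sets}\label{Sec:basics}

In this section we state everything that the proof of Theorem \ref{Thm:main-intr} takes from the literature.
Throughout, $\Omega$ is a domain in $\mathbb R^n$, $n\ge2$, and $p\in(1,n]$. We write
$A(\xi)=|\xi|^{p-2}\xi$, $f\wedge t=\min\{f,t\}$, and $f^+=\max\{f,0\}$.

\subsection{Definitions and basics}
A lower semicontinuous function $u:\Omega\to(-\infty,\infty]$, $u\not\equiv\infty$, is $p$-superharmonic if it
obeys the comparison principle against $p$-harmonic functions on relatively compact subdomains. We need only
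the following qualitative properties.

\begin{lemma}\label{Lem:basics} (\cite[Chapter 7]{HKM}, \cite[Chapter 5]{Lind06})
Let $u$ be $p$-superharmonic in $\Omega$.
\begin{enumerate}
\item $u$ is finite a.e., and $u(x)=\operatorname{ess\,liminf}_{y\to x}u(y)$ at every $x\in\Omega$.
\item For each $t\in\mathbb R$ we have $u\wedge t\in W^{1,p}_{\rm loc}(\Omega)$, and
$\int A(\nabla(u\wedge t))\cdot\nabla\phi\,dx\ge0$ for all nonnegative $\phi\in W^{1,p}(\Omega)$ with compact
support.
\item The gradient of $u$, defined a.e. by $\nabla(u\wedge t)=\mathbf 1_{\{u<t\}}\nabla u$, satisfies
$|\nabla u|^{p-1}\in L^1_{\rm loc}(\Omega)$.
\end{enumerate}
\end{lemma}

The equation $-\Delta_pu=\mu$ means that
\begin{equation}\label{Equ:weak}
\int A(\nabla u)\cdot\nabla\phi\,dx=\int\phi\,d\mu
\end{equation}
for all $\phi\in C_0^\infty(\Omega)$. By mollification, \eqref{Equ:weak} holds for Lipschitz $\phi$ with
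compact support.

Suppose $u\ge0$ and $B\subset\subset\Omega$ is a ball. Fix $0\le\eta\in C_0^\infty(\Omega)$ with $\eta=1$ on
$B$. Taking $\phi=(t-u)^+\eta$ in Lemma \ref{Lem:basics} (2), we get
\begin{equation}\label{Equ:truncation}
\int_{B\cap\{u<t\}}|\nabla u|^pdx\le t\int|\nabla u|^{p-1}|\nabla\eta|\,dx=Ct\quad\text{for all } t>0.
\end{equation}

We also need two standard inequalities. The first is the monotonicity of $A$
(cf. \cite[Chapter 10]{Lind06}): for $\xi,h\in\mathbb R^n$ with $h\neq0$,
\begin{equation}\label{Equ:monotone}
(A(\xi+h)-A(\xi))\cdot h\ \ge\ c_p|h|^p\Big(\frac{|h|}{|\xi|+|h|}\Big)^{2-p}\ \ge\ c_p|h|^p\frac{|h|}{|\xi|+|h|},
\end{equation}
where the last step uses only $2-p<1$. The second is the Sobolev-Poincar\'e inequality.

\begin{lemma}\label{Lem:poincare}
Let $Q$ be an annulus in $\mathbb R^n$ or the cylinder $(1,2)\times\mathbb S^{n-1}$, and let
$1\le q\le\frac{np}{n-1}$. If $f\in W^{1,p}(Q)$ vanishes on a set of measure at least $\delta|Q|$, $\delta>0$, then
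$$
\|f\|_{L^q(Q)}\le C(Q,p,q,\delta)\|\nabla f\|_{L^p(Q)}.
$$
\end{lemma}

\begin{proof} Since $Q$ is connected, $\|f-\bar f\|_{L^q}\le C\|\nabla f\|_{L^p}$, where $\bar f$ is the mean
of $f$. Integrating over the zero set of $f$ gives $|\bar f|(\delta|Q|)^{1/q}\le\|f-\bar f\|_{L^q}$.
\end{proof}

\subsection{$p$-capacity and $p$-thinness}
For a compact subset $K$ of an open set $U$, $\capa(K,U)$ is the infimum of $\int|\nabla\phi|^pdx$ over all
$\phi\in C_0^\infty(U)$ with $\phi\ge1$ on $K$. It is extended to open sets by inner approximation and then to
all sets by outer approximation. It is monotone and countably subadditive (cf. \cite[Theorem 2.2]{HKM}).
Mollification shows that
\begin{equation}\label{Equ:cap-test}
\capa(F,U)\le\int_U|\nabla f|^pdx
\end{equation}
whenever $f\in W^{1,p}(U)$ has compact support and equals $1$ on an open set containing $F$. Let
$$
\omega_i=\{2^{-i-1}\le|x-x_0|\le2^{-i}\},\qquad \Omega_i=\{2^{-i-2}<|x-x_0|<2^{-i+1}\}.
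$$

\begin{definition}\label{Def:thin} (\cite[Definition 2.3.1]{LMQZ})
Put $\gamma_i=2^{i(n-p)}$ if $p<n$, and $\gamma_i=i^{n-1}$ if $p=n$. We call $E\subset\mathbb R^n$ $p$-thin for
the singular behavior at $x_0$ when
\begin{equation}\label{Equ:thin}
\sum_{i=1}^\infty\gamma_i\capa(E\cap\omega_i,\Omega_i)<\infty.
\end{equation}
\end{definition}

For $p<n$ the weight is written in \cite{LMQZ} as the reciprocal of
$\capa(\partial B(x_0,2^{-i}),B(x_0,2^{-i+1}))$, which by scaling is a constant multiple of $\gamma_i$. Each
term in \eqref{Equ:thin} is finite, so only large $i$ matter.

\section{On the asymptotics at singularities and an application}\label{Sec:main}

In this section we prove Theorem \ref{Thm:main-intr} and then deduce its counterpart for the Wolff potentials.

\subsection{The Arsove-Huber type theorem from an energy estimate}
Let $\alpha=(\frac{n-p}{p-1})^{p-1}|\mathbb S^{n-1}|$ if $p<n$, and $\alpha=|\mathbb S^{n-1}|$ if $p=n$. We
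restate Theorem \ref{Thm:main-intr} in the order in which it will be proved.

\begin{theorem}\label{Thm:main}
Let $u\ge0$ be $p$-superharmonic in $\Omega$ with $-\Delta_pu=\mu$, and let $x_0\in\Omega$. Then there are
numbers $m\ge0$ and $c_0$, and a set $E$ that is $p$-thin for the singular behavior at $x_0$, such that
\begin{enumerate}
\item $u\ge mG_p(\cdot,x_0)-c_0$ near $x_0$;
\item $u(x)/G_p(x,x_0)\to m$ as $x\to x_0$ outside $E$;
\item $\alpha m^{p-1}=\mu(\{x_0\})$.
\end{enumerate}
\end{theorem}

After fixing notation, which already gives (1), we proceed in four steps. Step 1 proves the Caccioppoli
inequality \eqref{Equ:key-intr}. Step 2 deduces that the quotient converges in measure. Step 3 proves (2), and
Step 4 proves (3). The last two steps are independent of each other.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Take $x_0=0$, fix $B=B(0,R)\subset\subset\Omega$, and let $B^*=B\setminus\{0\}$. Adding $1$ to $u$ affects
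neither $\mu$ nor the conclusions, so we assume $u\ge1$. Let $g$ be $G_p(\cdot,0)$ minus its value on
$\partial B$. Then $g$ is smooth, positive, and $p$-harmonic in $B^*$, and
\begin{equation}\label{Equ:g}
|\mathbb S^{n-1}|\,|x|^{n-1}|\nabla g|^{p-1}=\alpha,\qquad |x|\,|\nabla g|\le Cg\ \text{ on }\{g\ge1\}.
\end{equation}
On $B^*$ define
$$
v=\frac ug,\qquad m=\inf_{B^*}v\in[0,\infty).
$$
Then $u\ge mg$, which is (1). (If $m>0$, Lemma \ref{Lem:basics} (1) gives $u(0)=\infty$ as well.) Since
$g/G_p\to1$ at the origin, (2) amounts to $v\to m$ outside a thin set.

Put $\nabla v=(\nabla u-v\nabla g)/g$. For $a>0$, the function $v\wedge a$ does not change on $\{g<t\}$ when
$u$ is replaced by $u\wedge at$. Hence $v\wedge a\in W^{1,p}_{\rm loc}(B^*)$, with gradient
$\mathbf 1_{\{v<a\}}\nabla v$. We write
$$
X=\frac{\nabla u}{|\nabla g|},\qquad e=\frac{\nabla g}{|\nabla g|},\qquad
Z=|X-ve|=\frac{g|\nabla v|}{|\nabla g|},\qquad H=g^{p-1}|\nabla v|^p(Z\wedge1).
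$$
For $k=1,2,\dots$ we consider the shell, the cut-off function, and the measure
$$
S_k=\{k<g<2k\},\qquad \zeta_k=\Big(2-\frac gk\Big)^+\wedge1,\qquad
dP_k=\frac{|\nabla g|^p}{\alpha k}\mathbf 1_{S_k}\,dx.
$$
The coordinates $(s,\theta)=(g(x)/k,\,x/|x|)$ identify every $S_k$ with the fixed cylinder
$Q=(1,2)\times\mathbb S^{n-1}$. By \eqref{Equ:g}, $P_k$ becomes the probability measure $ds\,d\sigma$, where
$\sigma$ is the normalized area on $\mathbb S^{n-1}$. Since $|\partial_sf|\le k|\nabla f|/|\nabla g|$ and
$|\nabla_\theta f|\le|x||\nabla f|$, \eqref{Equ:g} also bounds the gradient on $Q$ of a function $f$ on $S_k$:
\begin{equation}\label{Equ:gradient-Q}
|\nabla_Qf|\le Ck\,\frac{|\nabla f|}{|\nabla g|}.
\end{equation}
Finally, $u<2\lambda k$ on $S_k\cap\{v<\lambda\}$, so \eqref{Equ:truncation} gives
\begin{equation}\label{Equ:X}
\int_{\{v<\lambda\}}|X|^p\,dP_k\le C\lambda\quad\text{for all }\lambda>0.
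\end{equation}
Here and below, constants never depend on $k$, $i$, or $\lambda$.

\vskip 0.1in\noindent{\bf Step 1.}\quad We claim that, for every $a>0$,
\begin{equation}\label{Equ:key}
\int_{\{v<a\}}H\,dx\le C_a\liminf_{k\to\infty}P_k(v<a)^{\frac1p}.
\end{equation}
The nonnegative functions
$$
\phi=(a-v)^+\zeta_k\quad\text{and}\quad\tilde\phi=\frac1p(a^p-v^p)^+\zeta_k
$$
vanish outside the compact set $\{1/a\le g\le2k\}\subset B^*$, because $u\ge1$, and they belong to
$W^{1,p}(B^*)$. Since $\phi=0$ where $u\ge2ak$, Lemma \ref{Lem:basics} (2) with $t=2ak$ gives
$\int A(\nabla u)\cdot\nabla\phi\,dx\ge0$. Since $g$ is $p$-harmonic,
$\int A(\nabla g)\cdot\nabla\tilde\phi\,dx=0$. We subtract and use $v^{p-1}A(\nabla g)=A(v\nabla g)$ to get
\begin{align*}
\int_{\{v<a\}}\zeta_k\big(A(\nabla u)&-A(v\nabla g)\big)\cdot\nabla v\,dx\\
&\le\int_{\{v<a\}}\Big((a-v)A(\nabla u)-\frac{a^p-v^p}pA(\nabla g)\Big)\cdot\nabla\zeta_k\,dx\\
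&\le\alpha\int_{\{v<a\}}\big(a|X|^{p-1}+a^p\big)\,dP_k\ \le\ C_aP_k(v<a)^{\frac1p}.
\end{align*}
The last step is H\"older's inequality together with \eqref{Equ:X}. On the other hand, \eqref{Equ:monotone}
with $\xi=v\nabla g$ and $h=g\nabla v$ shows that, on $\{v<a\}$,
$$
\big(A(\nabla u)-A(v\nabla g)\big)\cdot\nabla v\ \ge\ c_p\,g^{p-1}|\nabla v|^p\frac Z{v+Z}\ \ge\ \frac{c_p}{1+a}H.
$$
As $\zeta_k$ increases to $1$ on $B^*$, \eqref{Equ:key} follows.

\vskip 0.1in\noindent{\bf Step 2.}\quad We claim that, for every $b>m$,
\begin{equation}\label{Equ:in-measure}
\int_{\{v<b\}}Z^p\,dP_k\to0,\qquad P_k(v\ge b)\to0,\qquad
\frac{|\Omega_i\cap\{v\ge b\}|}{|\Omega_i|}\to0
\end{equation}
as $k\to\infty$ and $i\to\infty$.

For $\varepsilon\in(0,1)$ we have $Z^p\le\varepsilon+\varepsilon^{-1}Z^p(Z\wedge1)$. Since
$Z^p(Z\wedge1)|\nabla g|^p=gH$ and $g<2k$ on $S_k$, this gives
$$
\int_{\{v<b\}}Z^p\,dP_k\le\varepsilon+\frac2{\alpha\varepsilon}\int_{S_k\cap\{v<b\}}H\,dx.
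$$
By \eqref{Equ:key}, $H$ is integrable on $\{v<b\}$, so the last term tends to $0$. This proves the first limit.
By \eqref{Equ:gradient-Q}, it implies $\int|\nabla_Q(v\wedge b)|^pdP_k\to0$.

Now let $a\in(m,b)$. The function $v\wedge a$ equals $a$ near $\partial B$. It is less than $a$ on a set of
positive measure, by the definition of $m$ and Lemma \ref{Lem:basics} (1). As $B^*$ is connected, its gradient
cannot vanish a.e. So the left side of \eqref{Equ:key} is positive, and therefore
$$
\liminf_{k\to\infty}P_k(v<a)>0.
$$
Hence, for large $k$, Lemma \ref{Lem:poincare} applies on $Q$ to $(v\wedge b-a)^+$ with $\delta$ independent
of $k$. It yields $\int(v\wedge b-a)^+dP_k\to0$. The function $f=v\wedge b-m$ satisfies
$0\le f\le(a-m)+(v\wedge b-a)^+$, and $a$ may be taken arbitrarily close to $m$. We conclude that
$$
\varepsilon_k:=\int\big(f+|\nabla_Qf|\big)\,dP_k\to0.
$$
By the fundamental theorem of calculus in $s$, we also have $\int f(s,\theta)\,d\sigma\le\varepsilon_k$ for
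a.e. $s\in(1,2)$. In other words, the mean of $f$ over almost every sphere $\{|x|=r\}\subset S_k$ is at most
$\varepsilon_k$. Thus the mean of $f$ over $\Omega_i$ tends to $0$ as well. Since $f=b-m$ on $\{v\ge b\}$, the
other two limits in \eqref{Equ:in-measure} follow.

\vskip 0.1in\noindent{\bf Step 3.}\quad We first show that $\{v>b\}$ satisfies \eqref{Equ:thin} for every
$b>m$. Fix $a\in(m,b)$, allow constants to depend on $a$ and $b$, and set
$$
z=\frac{(v\wedge b-a)^+}{b-a}\in[0,1],\qquad\psi=z^2.
$$
The square is taken in order to produce the factor $Z\wedge1$ in $H$. We consider only large $i$. Then
$g\ge1$ and $\gamma_i\le Cg^{p-1}$ on $\Omega_i$, and $\psi$ vanishes on at least half of $\Omega_i$ by
\eqref{Equ:in-measure} at the level $a$. Lemma \ref{Lem:poincare} and scaling give
\begin{equation}\label{Equ:hardy}
\int_{\Omega_i}\frac{\psi^p}{|x|^p}\,dx\le C_0\int_{\Omega_i}|\nabla\psi|^pdx.
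\end{equation}
Choose $\varepsilon>0$ with $(2\varepsilon)^pC_0=\frac12$. Where $|x||\nabla z|\le\varepsilon z$, we have
$|\nabla\psi|\le2\varepsilon\psi/|x|$. At almost every other point of $\Omega_i$ we have $v<b$ and, by
\eqref{Equ:g}, $z\le C|x||\nabla v|\le CZ$. There $z\le C(Z\wedge1)$, and so
$|\nabla\psi|^p\le Cz|\nabla v|^p\le Cg^{1-p}H$. In either case
$$
|\nabla\psi|^p\le\frac1{2C_0}\frac{\psi^p}{|x|^p}+\frac C{\gamma_i}H\,\mathbf 1_{\{v<b\}}
\quad\text{a.e. in }\Omega_i.
$$
We integrate and absorb the first term on the right by \eqref{Equ:hardy}, obtaining
\begin{equation}\label{Equ:psi}
\gamma_i\int_{\Omega_i}\Big(|\nabla\psi|^p+\frac{\psi^p}{|x|^p}\Big)dx\le C\int_{\Omega_i\cap\{v<b\}}H\,dx.
\end{equation}

Take $\chi_i\in C_0^\infty(\Omega_i)$ with $0\le\chi_i\le1$, $\chi_i=1$ near $\omega_i$, and
$|\nabla\chi_i|\le C/|x|$. The set $\{v>b\}$ is open by lower semicontinuity, and $\psi=1$ on it. Hence
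\eqref{Equ:cap-test}, applied to $\chi_i\psi$, and \eqref{Equ:psi} give
$$
\gamma_i\capa(\{v>b\}\cap\omega_i,\Omega_i)\le C\int_{\Omega_i\cap\{v<b\}}H\,dx.
$$
No point lies in more than three of the $\Omega_i$, so the right side is summable by \eqref{Equ:key}.

Now, for $j=1,2,\dots$, let $F_j=\{v>m+1/j\}$ and choose $i_j$ such that
$$
\sum_{i\ge i_j}\gamma_i\capa(F_j\cap\omega_i,\Omega_i)\le2^{-j}.
$$
The ball $B(0,2^{-i_j})$ meets $\omega_i$ only if $i\ge i_j$. So, by countable subadditivity,
$$
E=\bigcup_j\big(F_j\cap B(0,2^{-i_j})\big)
$$
satisfies \eqref{Equ:thin}. If $x\in B^*\setminus E$ and $|x|<2^{-i_j}$, then $m\le v(x)\le m+1/j$. This
proves (2).

\vskip 0.1in\noindent{\bf Step 4.}\quad It remains to identify $m$. Extend $1-\zeta_k$ by $1$ at the origin
and by $0$ outside $B$. These are Lipschitz functions with compact support, and they decrease to
$\mathbf 1_{\{0\}}$. By \eqref{Equ:weak},
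\begin{equation}\label{Equ:flux}
\mu(\{0\})=\lim_{k\to\infty}\frac1k\int_{S_k}A(\nabla u)\cdot\nabla g\,dx
=\alpha\lim_{k\to\infty}\int A(X)\cdot e\,dP_k.
\end{equation}
Since $|X-me|\le Z+(v-m)$, the first two limits in \eqref{Equ:in-measure} show that
$A(X)\cdot e\to m^{p-1}$ in measure on $Q$ as $k\to\infty$. By Vitali's convergence theorem, (3) follows from
\eqref{Equ:flux} once $|X|^{p-1}$ is shown to be uniformly integrable on $Q$ for large $k$.

Let $b=m+1$ and $\lambda\ge4b$, and consider on $S_k$ the function
$$
w=\Big(\frac uk\wedge\lambda-2b\Big)^+.
$$
Note that $v\le u/k\le2v$ on $S_k$. So $w=0$ on $\{v<b\}$, which has $P_k$-measure at least $\frac12$ for
large $k$, while $w=\lambda-2b\ge\lambda/2$ on $\{v\ge\lambda\}$. Moreover
$|\nabla_Qw|\le C|X|\mathbf 1_{\{v<\lambda\}}$ by \eqref{Equ:gradient-Q}. Lemma \ref{Lem:poincare} with
$q=\frac{np}{n-1}$ and \eqref{Equ:X} give $\lambda P_k(v\ge\lambda)^{1/q}\le C\lambda^{1/p}$, that is,
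$$
P_k(v\ge\lambda)\le C\lambda^{-\beta},\qquad\beta=\frac{n(p-1)}{n-1}.
$$
For large $t$ we take $\lambda=t^{p/(1+\beta)}$ and use \eqref{Equ:X} once more:
$$
P_k(|X|>t)\le t^{-p}\int_{\{v<\lambda\}}|X|^p\,dP_k+P_k(v\ge\lambda)\le Ct^{-\frac{p\beta}{1+\beta}}.
$$
Since $\beta>p-1$, we have $\frac{p\beta}{1+\beta}>p-1$. This gives the uniform integrability and completes
the proof.
\end{proof}

\subsection{Application to the Wolff potentials}
In \cite{LMQZ} the behavior of the Wolff potential
$$
W^\mu_{1,p}(x,r)=\int_0^r\Big(\frac{\mu(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t
$$
is the starting point for Theorem \ref{Thm:main-intr}. The order can now be reversed. For this purpose only, we
quote two results of Kilpel\"ainen and Mal\'y. First, every nonnegative finite Radon measure $\nu$ on a bounded
domain equals $-\Delta_pu$ for some $p$-superharmonic $u\ge0$ \cite[Theorem 2.4]{KM92}. Second, such a function
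satisfies $W^\nu_{1,p}(x,r)\le C(n,p)u(x)$ whenever $B(x,3r)$ lies in the domain \cite[Theorem 1.6]{KM94}.

\begin{corollary} (\cite[Theorem 1]{LMQZ})
Let $B(x_0,3r_0)\subset\Omega$, and let $\mu\ge0$ be a finite Radon measure on $\Omega$. Put
$\kappa=\frac{p-1}{n-p}$ if $p<n$, and $\kappa=1$ if $p=n$. Then
$$
\lim_{x\to x_0,\ x\notin E}\frac{W^\mu_{1,p}(x,r_0)}{G_p(x,x_0)}=\kappa\,\mu(\{x_0\})^{\frac1{p-1}}
$$
for some set $E$ that is $p$-thin for the singular behavior at $x_0$.
\end{corollary}

\begin{proof} Take $x_0=0$. Let $\nu$ be the restriction of $\mu$ to $B(0,2r_0)\setminus\{0\}$, and solve
$-\Delta_pu=\nu$ in $B(0,4r_0)$ as above. Since $\nu(\{0\})=0$, Theorem \ref{Thm:main} gives a thin set $E$
outside which $u/G_p\to0$, and hence $W^\nu_{1,p}(\cdot,r_0)/G_p\to0$. For $0<|x|<r_0$, the point charge alone
has the potential
$$
W_0(x)=\mu(\{0\})^{\frac1{p-1}}\int_{|x|}^{r_0}t^{-\frac{n-1}{p-1}}dt,
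$$
and $W_0/G_p\to\kappa\,\mu(\{0\})^{\frac1{p-1}}$. It remains to note that, for such $x$ and every $\varepsilon>0$,
\[
W_0(x)\le W^\mu_{1,p}(x,r_0)\le(1+\varepsilon)W_0(x)+C_\varepsilon W^\nu_{1,p}(x,r_0).\qedhere
\]
\end{proof}

\end{document}
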